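\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,tmargin=3cm,bmargin=3cm,rmargin=2.2cm,lmargin=2.2cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
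\newcommand{\cM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\jD}{\langle\DD\rangle}
\newcommand{\dbar}{\overline\partial}
\newcommand{\pOm}{{\partial\Omega}}
\newcommand{\OOm}{{\overline\Omega}}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\TTo}{\mathbf T^\oplus}
\newcommand{\scalp}[2]{\langle #1,#2\rangle}

\title{Toeplitz spectral triples from H\"ormander's $L^2$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler derivation of the spectral triples which Engli\v s, Falk and Iochum
attached to the Hardy space, the weighted Bergman spaces and the Berezin--Toeplitz
quantization of a strictly pseudoconvex domain. The Boutet de Monvel--Guillemin calculus
and its Weyl law are replaced by H\"ormander's $L^2$ estimate and the sharp G\aa rding
inequality. We also correct an algebraic assertion in their theorem on star products.
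\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

The aim of this note is to prove, with textbook tools, that Toeplitz operators on a smoothly
bounded strictly pseudoconvex domain $\Omega\subset\C^n$ form regular spectral triples, and
to find the dimension of these triples.

These results are due to Engli\v s, Falk and Iochum. They obtain triples of dimension $n$ on
the Hardy and weighted Bergman spaces \cite[Propositions 5.2 and 5.4]{EFI}, and deduce their
theorem, a triple of dimension $n+1$ for the Berezin--Toeplitz quantization
\cite[Theorem 6.2]{EFI}. Their deductions are brief, but rest on three deep facts: the
symbolic calculus of generalized Toeplitz operators \cite{BM79,BMG}, the construction of
their complex powers \cite[Proposition 16]{E08}, and their Weyl law
\cite[Theorem 13.1]{BMG}. All three come from the description of the Szeg\H o projection
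$\Pi$ by Fourier integral operators. The later work known to us on such operators also uses
this description \cite{HM} or the Heisenberg calculus \cite{GG,CLM}. For the unit ball and
polynomial symbols, Falk \cite{Falk} obtained the triple of dimension $n+1$ by explicit
computation.

Our starting point is that very little needs to be known about $\Pi$. It suffices to write
the Dirac operator as the compression of an elliptic operator $A$ for which
$t\mapsto e^{itA}\,\Pi\,e^{-itA}$ is smooth in norm. Up to an isomorphism, the Hardy space
is the kernel of a nonnegative pseudodifferential operator $B$ of order one, and
H\"ormander's estimate says that $0$ is isolated in the spectrum of $B$. If the flow of $A$
preserves the characteristic set of $B$, the sharp G\aa rding inequality makes the resolvent
of $B$ smooth under $e^{itA}$. The projection onto the kernel is then smooth as well. The
dimension is read off from the integral of a power of the distance to the boundary. No
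parametrix for $\Pi$, no composition law for Toeplitz operators and no eigenvalue
asymptotics enter the argument. It does not give the Dixmier trace formulas of \cite{EFI}.

Several ideas are borrowed. The operator $A$ is a crude substitute for the operator commuting
exactly with $\Pi$ constructed in \cite{BMG}, and its role resembles that of the vector
fields of Boas and Straube \cite{BS}. Smoothness under a unitary group, and its verification
on quadratic forms, are standard in commutator theory \cite{ABG}; see also
\cite[Appendix B]{CM}. Compressions of spectral triples are studied in \cite{CI}. We also
use the Kerzman--Stein formula \cite{KS} and an inequality of Heinz \cite{Heinz}. As in
\cite{EFI}, we pass to the boundary by the Poisson operator and to a disc bundle by the
Forelli--Rudin construction.

One assertion of \cite[Theorem 6.2]{EFI} is not proved here, because it is false: the
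operators in that theorem do not form a representation of an algebra of \emph{formal} power
series. We prove the theorem, with regularity added, for the algebra which these operators
generate. The formal algebra is a quotient of it, and Remark \ref{formal} gives the precise
comparison and a counterexample. The Hardy and Bergman statements are proved as they stand.

The text is arranged as follows. Section \ref{spaces} lists the results we quote, and
Section \ref{smooth} contains two Hilbert space lemmas. The smoothness of $\Pi$, which is
the heart of the matter, is proved in Section \ref{szego}. The Hardy and Bergman triples
follow in Section \ref{triples}, and the Berezin--Toeplitz triple in Section \ref{BT}. The
Appendix recalls the proof of a classical bound for the Bergman kernel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holomorphic functions and their boundary values}
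%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{spaces}

\subsection{Notations and quoted results}

Throughout, $\Omega\subset\C^n$, $n\ge1$, is bounded, smooth and strictly pseudoconvex, $r$
is a smooth defining function which is positive in $\Omega$, and $\mu$ is Lebesgue measure.
We fix a smooth positive density on $\pOm$. We write $W^s$ for the Sobolev spaces of $\pOm$,
with $W^0=L^2$, and $\Psi^m$ for the classical pseudodifferential operators of order $m$ on
$\pOm$, with principal symbol map $\sigma$. The letters $c,C$ denote positive constants, and
$\asymp$ is a two-sided bound.

A \emph{weight} is a function $w=r^mg$, where $m>-1$ and $g\in C^\infty(\OOm)$ is positive
on $\OOm$. The Bergman space $A^2_w$ consists of the holomorphic functions in
$L^2(\Omega,w\,d\mu)$. For $f\in C^\infty(\OOm)$, the Toeplitz operator $\mathbf T_f$ is the
compression to $A^2_w$ of multiplication by $f$. The Poisson operator $K$ sends a
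distribution on $\pOm$ to its harmonic extension.

Besides the ordinary pseudodifferential calculus, we use three known results. The first two
do not involve the complex structure.

\begin{itemize}
\item[(A)] \emph{First order operators.} A symmetric $Q\in\Psi^1$ is essentially selfadjoint
on $C^\infty(\pOm)$, so its closure has domain $\{u\in L^2:Qu\in L^2\}$ (Friedrichs' lemma).
If $\sigma(Q)\ge0$, then $Q$ is bounded below (sharp G\aa rding inequality). See
\cite{Taylor} and \cite[Theorem 18.1.14]{HorIII}.

\item[(B)] \emph{The Dirichlet problem.} The map sending $u$ to the outer normal derivative
of $Ku$ lies in $\Psi^1$ and has symbol $|\xi|$. For $w=r^mg$ with $m>-1$ and any
$g\in C^\infty(\OOm)$, the operator $\Lambda_w:=K^*wK$ lies in $\Psi^{-m-1}$. If $w$ is a
weight, then $\sigma(\Lambda_w)>0$, and $K$ is an isomorphism of $W^{-(m+1)/2}$ onto the
harmonic functions in $L^2(\Omega,w\,d\mu)$. See \cite{BM71,E08,E15} and, for the last
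assertion, \cite{LM,Lig}.

\item[(C)] \emph{H\"ormander's estimate} \cite[Lemma 4.4.1]{HorSCV}. Let the complex Hessian
of $\psi\in C^2(\Omega)$ be bounded below by a positive continuous function $\lambda$. For
each $\dbar$-closed $(0,1)$-form $\beta\in L^2(\Omega,e^{-\psi}d\mu)$, there is a solution
of $\dbar v=\beta$ with
$\int|v|^2e^{-\psi}d\mu\le2\int|\beta|^2\lambda^{-1}e^{-\psi}d\mu$, provided the last
integral is finite.
\end{itemize}

By strict pseudoconvexity, $r$ can be chosen with $-r$ strictly plurisubharmonic on $\OOm$.
For $m>0$ we may then take $\psi=-m\log r$ and $\lambda=c/r$ in (C). With $\beta=\dbar U$,
we find for each $U\in C^\infty(\OOm)$ a holomorphic function $\phi=U-v$ such that
\begin{equation}\label{hor}
 \int_\Omega|U-\phi|^2\,r^m\,d\mu\le C_m\int_\Omega|\dbar U|^2\,r^{m+1}\,d\mu .
\end{equation}
Defining functions are comparable, so this holds for any $r$. The following consequence goes
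back to \cite{Hor65}; its proof is in the Appendix.

\begin{prop}\label{kernel}
Let $(\phi_j)$ be an orthonormal basis of $A^2_r$. Then $\sum_j|\phi_j|^2\asymp r^{-n-2}$
on $\Omega$.
\end{prop}

\subsection{The Cauchy--Riemann equations on the boundary}

Put $Z_ju:=(\dbar_jKu)|_\pOm$ for $1\le j\le n$. Then $\dbar_jK=KZ_j$, so
\[
 W^s_{hol}:=\{u\in W^s: Ku\text{ is holomorphic}\}=\{u\in W^s:Z_1u=\dots=Z_nu=0\}.
\]
The Hardy space is $H^2:=W^0_{hol}$, and $\Pi$ is the orthogonal projection of $L^2$ onto it.

View $T^*_x\pOm\cong T_x\pOm$ as a real subspace of $\C^n$, and let $\nu(x)\in\C^n$ be the
outer unit normal. Splitting the gradient into tangential and normal parts, we see from (B)
that $Z_j\in\Psi^1$ and
\[
 \zeta:=\big(\sigma(Z_1),\dots,\sigma(Z_n)\big)=\tfrac12\,(i\xi+|\xi|\,\nu).
\]
The zero set of $\zeta$ is the cone $\Sigma:=\{(x,s\,i\nu(x)):x\in\pOm,\ s>0\}$, of
codimension $2n-2$. It is generated by the contact form $-\Im\partial r|_\pOm$, hence is a
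symplectic submanifold of $T^*\pOm$. At a point of $\Sigma$, the derivative of $\zeta$ in a
fibre direction $\theta\perp i\nu$ is $i\theta/2$, and these directions form a space of
dimension $2n-2$. Therefore
\begin{equation}\label{conormal}
 \text{the differentials of the }\Re\zeta_j,\ \Im\zeta_j
 \text{ span the conormal bundle of }\Sigma .
\end{equation}

\begin{definition}
For $Q\in\Psi^m$, the operator $T_Q:=\Pi Q$ on the smooth elements of $H^2$ is called a
generalized Toeplitz operator (GTO) of order $\le m$. A selfadjoint elliptic GTO of order
$1$ is the closure of $T_P$, where $P\in\Psi^1$ is symmetric and $\sigma(P)$ has no zero
on $\Sigma$.
\end{definition}

The symmetry of $P$ is no restriction, since a symmetric $T_P$ equals $T_{(P+P^*)/2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{smooth}

Let $\DD$ be a selfadjoint operator with compact resolvent on a Hilbert space $\cH$, and put
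$\jD:=(1+\DD^2)^{1/2}$ and $\ad_\DD:=[\DD,\cdot\,]$. The \emph{scale} of $\DD$ is the family
of completions $\cH^s$ of $\cH^\infty:=\bigcap_k\Dom\DD^k$ in the norms
$\|u\|_s:=\|\jD^su\|$. An operator on $\cH^\infty$ has \emph{order} $m$ if it is bounded
from $\cH^{s+m}$ to $\cH^s$ for all $s\in\R$.

\begin{definition}
The class $\cS^m=\cS^m(\DD)$ consists of the operators $T$ such that $\ad_\DD^{\,l}T$ has
order $m$ for every $l\ge0$.
\end{definition}

These classes are stable under adjoints, $\cS^m\cS^{m'}\subset\cS^{m+m'}$, and
$\jD^m\in\cS^m$.

\begin{lemma}\label{S}
\begin{itemize}
\item[(a)] A bounded operator $T$ lies in $\cS^0$ if and only if
$T(t):=e^{it\DD}Te^{-it\DD}$ is smooth in norm. So $\cS^0$ is stable under inversion and
holomorphic functional calculus.
\item[(b)] If $S=S^*\in\cS^0(\DD)$, then $\DD+S$ has the same scale and the same classes
$\cS^m$ as $\DD$.
\item[(c)] If $T\in\cS^0$, then $[\,|\DD|,T]\in\cS^0$.
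\end{itemize}
\end{lemma}

\begin{proof}
(a) If $T$ preserves $\cH^\infty$ and all $\ad_\DD^{\,l}T$ are bounded, Taylor's formula for
$\scalp{T(t)u}{v}$, $u,v\in\cH^\infty$, shows that $T(t)$ is smooth in norm. Conversely, let
$T(t)$ be smooth. Differentiating $e^{it\DD}Tu=T(t)e^{it\DD}u$ shows that $T$ is bounded on
$\cH^k$ for $k\in\N$. So is $T^*$, and $T$ has order $0$ by duality and interpolation. The
same applies to $T^{(l)}(0)=i^l\ad_\DD^{\,l}T$.

(b) Induction gives $\Dom(\DD+S)^k=\Dom\DD^k$, so the scales agree. As $\ad_\DD+\ad_S$
preserves $\cS^m(\DD)$, we have $\cS^m(\DD)\subset\cS^m(\DD+S)$. Now exchange $\DD$ and
$\DD+S$.

(c) Let $E_j$ be the spectral projection of $\DD$ for $[j,j+1)$. By (b), $T$ lies in
$\cS^0(\sum_jjE_j)$, so $|j-k|^4\,\|E_jTE_k\|\le C$. Split $\cH$ into the parts where
$\DD\ge0$ and $\DD<0$. The diagonal blocks of $[\,|\DD|,T]$ are those of $\pm[\DD,T]$. The
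other two blocks have norm at most $C\sum_{j\ge0>k}(|j|+|k|)^{-3}<\infty$. Thus
$[\,|\DD|,T]$ is bounded. So are all
$\ad_\DD^{\,l}[\,|\DD|,T]=[\,|\DD|,\ad_\DD^{\,l}T]$, and the proof of (a) applies.
\end{proof}

The square root in the next lemma is needed only for Proposition \ref{bergman}.

\begin{lemma}\label{root}
Let $d>0$, and let $G\in\cS^{-2d}$ satisfy $\scalp{Gu}{u}\ge c\,\|u\|_{-d}^2$. Then
$G^{-1}\in\cS^{2d}$ and $G^{-1/2}\in\cS^d$.
\end{lemma}

\begin{proof}
The operator $\jD^dG\jD^d\ge c$ is invertible in $\cS^0$, which gives the first claim. Hence
$G^k$ is an isomorphism of $\cH$ onto $\cH^{2kd}$ for $k\in\N$. By duality and
interpolation, $Y:=G^{-1/2}$ satisfies $\|Y^su\|\asymp\|u\|_{sd}$ for all real $s$. In
particular $Y$ has order $d$.

Suppose that $T$ has some finite order and that $YT+TY$ has order $2d$, so that
$S_s:=Y^{s-1/2}(YT+TY)Y^{-s-3/2}$ is bounded. For eigenvectors $u,v$ of $Y$, and so for
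their finite linear combinations,
\[
 \scalp{Y^sTY^{-s-1}u}{v}=\int_0^\infty\scalp{S_s\,Y^{1/2}e^{-tY}u}{Y^{1/2}e^{-tY}v}\,dt .
\]
By Cauchy--Schwarz, this is at most $\frac12\|S_s\|\,\|u\|\,\|v\|$ in modulus (Heinz's
inequality). Thus $T$ has order $d$. Now the operators $Y_l:=\ad_\DD^{\,l}Y$ satisfy
\[
 YY_l+Y_lY=\ad_\DD^{\,l}(G^{-1})-\sum_{0<j<l}\tbinom lj\,Y_jY_{l-j},\qquad l\ge1,
\]
so they all have order $d$, by induction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smoothness of the Szeg\H o projection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{szego}

Fix a symmetric $P\in\Psi^1$ whose symbol $p$ has no zero on $\Sigma$. We first improve $P$
without changing $T_P$.

\begin{lemma}\label{adapt}
There are $Q_1,\dots,Q_n\in\Psi^0$ such that
\begin{equation}\label{A}
 A:=P+\sum_j\,(Q_jZ_j+Z_j^*Q_j^*)
\end{equation}
is elliptic and the Hamilton field $H_a$ of $a:=\sigma(A)$ is tangent to $\Sigma$. Moreover
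$T_A=T_P$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is symplectic, $T\Sigma$ is complemented by its symplectic orthogonal. By
\eqref{conormal}, the latter is spanned by the Hamilton fields of the $\Re\zeta_j$ and
$\Im\zeta_j$. So there are $c_j\in C^\infty(\pOm)$ such that the Hamilton field of
$p+2\Re\sum_jc_j\zeta_j$ is tangent to $\Sigma$ along $\Sigma\cap\{|\xi|=1\}\cong\pOm$, and
then along $\Sigma$ by homogeneity. Let $\epsilon(x)=\pm1$ be the sign of $p(x,i\nu(x))$; it
is locally constant. Choose $\sigma(Q_j)=c_j+\lambda\epsilon\,\overline{\zeta_j}/|\xi|$ with
a constant $\lambda>0$, so that
\[
 a=p+2\Re\sum_jc_j\zeta_j+2\lambda\epsilon\,|\zeta|^2/|\xi| .
\]
The last term does not affect $H_a$ on $\Sigma$. By compactness of $\{|\xi|=1\}$, we have
$\epsilon a>0$ for $\lambda$ large. Finally $\scalp{Au}{v}=\scalp{Pu}{v}$ for $u,v\in H^2$
with $u$ smooth, because $Z_ju=Z_jv=0$.
\end{proof}

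Being symmetric and elliptic, $A$ is selfadjoint on $W^1$ and its scale is $(W^s)$. Since
$[A,\Psi^m]\subset\Psi^m$, we have $\Psi^m\subset\cS^m(A)$.

\begin{prop}\label{key}
We have $\Pi\in\cS^0(A)$, and $\Pi W^s=W^s_{hol}$ for all $s\in\R$.
\end{prop}

\begin{proof}
Fix an integer $k\ge1$, and put
\[
 E:=(A+i)^k,\qquad B:=\sum_jE^*Z_j^*\,\Lambda_{r^{2k}}\,Z_jE,\qquad
 \cM:=E^{-1}W^{-k}_{hol}\subset L^2 .
\]
By (B), the operator $B$ is nonnegative and has order $2k+2-(2k+1)=1$. Its symbol satisfies
$b\asymp|\zeta|^2/|\xi|$. By (A), its closure is selfadjoint and vanishes on the closed
subspace $\cM$.

\smallskip\noindent
\emph{Step 1: $B$ has a spectral gap.} Let $u\in C^\infty(\pOm)$, and apply \eqref{hor} to
$U=KEu$ with $m=2k-1$. The integral on the right is $\scalp{Bu}{u}$. By (B), we have
$\phi=KEv$ with $v\in\cM$, and the integral on the left is comparable to $\|u-v\|^2$. Hence
\[
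 \dist(u,\cM)^2\le C\,\scalp{Bu}{u} .
\]
This extends to $\Dom B$. So $\Ker B=\cM$, and $0$ is isolated in the spectrum of $B$.

\smallskip\noindent
\emph{Step 2: $R:=(1+B)^{-1}$ lies in $\cS^0(A)$.} The symmetric operator
$B_l:=(i\ad_A)^lB\in\Psi^1$ has symbol $H_a^lb$. Like $b$, this symbol vanishes to second
order on $\Sigma$, since $H_a$ is tangent to $\Sigma$. By \eqref{conormal} and homogeneity,
$|H_a^lb|\le C_l\,b$. The sharp G\aa rding inequality for $C_lB\pm B_l$ gives
\[
 |\scalp{B_lu}{u}|\le C_l'\,\scalp{(1+B)u}{u},\qquad u\in C^\infty(\pOm).
\]
As $e^{-itA}$ preserves $C^\infty(\pOm)$, the forms
$q_t(u):=\scalp{(1+B)e^{-itA}u}{e^{-itA}u}$ therefore satisfy
$|\partial_t^{\,l}q_t|\le C_l'\,q_t$. Integrating the case $l=1$, we get
\[
 e^{-C|t|}q_0\le q_t\le e^{C|t|}q_0,\qquad |\partial_t^{\,l}q_t|\le C_l'\,e^{C|t|}q_0 .
\]
Now $q_0(u)=\|R^{-1/2}u\|^2$, and $R^{-1/2}C^\infty(\pOm)$ is dense in $L^2$. So
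$q_t(u)=\scalp{M_tR^{-1/2}u}{R^{-1/2}u}$ for bounded invertible operators $M_t>0$, which are
smooth in norm by Taylor's formula. This means that
$R^{1/2}e^{itA}(1+B)e^{-itA}=M_tR^{-1/2}$ on the core $C^\infty(\pOm)$. Consequently
\[
 e^{itA}Re^{-itA}=R^{1/2}M_t^{-1}R^{1/2},
\]
which is smooth in norm.

\smallskip\noindent
\emph{Step 3: conclusion.} The orthogonal projection $\Pi_\cM$ onto $\cM$ is the Riesz
projection of $R$ at the isolated eigenvalue $1$. By Lemma \ref{S}(a) it lies in $\cS^0(A)$,
and so does $F:=E\,\Pi_\cM E^{-1}$. The idempotent $F$ projects $W^{-k}$ onto
$W^{-k}_{hol}$. Having order $0$, it projects $W^s$ onto $W^s_{hol}$ for every $s\ge-k$. For
$s=0$ this gives $\Pi F=F$ and $F\Pi=\Pi$, whence the Kerzman--Stein formula
\[
 \Pi\,(1+F-F^*)=F .
\]
Since $F-F^*$ is skew-adjoint, $1+F-F^*$ is invertible, and $\Pi\in\cS^0(A)$.

Finally, $FC^\infty(\pOm)$ is dense in $W^s_{hol}$ for $s\ge-k$, and $k$ is arbitrary. So
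the smooth elements of $H^2$, which form the space $\Pi C^\infty(\pOm)$, are dense in every
$W^s_{hol}$. The second claim follows by continuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral triples}
%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{triples}

\begin{definition}
Let $\cA$ be a unital $*$-algebra of bounded operators on $\cH$, and let $\DD$ be
selfadjoint with compact resolvent. One calls $(\cA,\cH,\DD)$ a spectral triple if each
$T\in\cA$ preserves $\Dom\DD$ and $[\DD,T]$ is bounded. It is regular if all iterated
commutators of $T$ and of $[\DD,T]$ with $|\DD|$ are bounded. Its dimension is the infimum
of the $s>0$ with $\Tr\jD^{-s}<\infty$.
\end{definition}

By Lemma \ref{S}(c), every unital $*$-subalgebra of $\cS^0(\DD)$ gives a regular spectral
triple.

\subsection{The Hardy space}

\begin{prop}\label{hardy}
Let $\DD$ be a selfadjoint elliptic GTO of order $1$. Then
\begin{itemize}
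\item[(i)] $\DD$ is selfadjoint with compact resolvent, and its scale is $(W^s_{hol})$;
\item[(ii)] $T_Q\in\cS^m(\DD)$ for all $m\in\R$ and $Q\in\Psi^m$;
\item[(iii)] for $s>0$, the trace $\Tr\jD^{-s}$ is finite if and only if $s>n$.
\end{itemize}
Thus, if $\cA_H$ is the algebra generated by the GTOs of order $\le0$, then
$(\cA_H,H^2,\DD)$ is a regular spectral triple of dimension $n$.
\end{prop}

\begin{proof}
Write $\DD=T_A$ as in Lemma \ref{adapt}, and consider
\[
 A':=\Pi A\Pi+(1-\Pi)A(1-\Pi)=A-[\Pi,[\Pi,A]] .
\]
The double commutator lies in $\cS^0(A)$ by Proposition \ref{key}. By Lemma \ref{S}(b), $A'$
is selfadjoint with scale $(W^s)$, and $\Pi Q\Pi\in\cS^m(A)=\cS^m(A')$. Since $A'$ commutes
with $\Pi$ and restricts to $\DD$ on $H^2$, we obtain (i) and (ii).

The number $\Tr\jD^{-s}$ is the squared Hilbert--Schmidt norm of the inclusion
$\cH^{-1}\to\cH^{-1-s/2}$. By (i) and (B), $K$ identifies this map, up to equivalent norms,
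with the inclusion $A^2_r\to A^2_{r^{1+s}}$. By Proposition \ref{kernel}, the squared
Hilbert--Schmidt norm of the latter is
\[
 \sum_j\int_\Omega|\phi_j|^2\,r^{1+s}\,d\mu\asymp\int_\Omega r^{s-n-1}\,d\mu ,
\]
which is finite exactly when $s>n$.
\end{proof}

\begin{corollary}\label{inverse}
Let $\Lambda:=K^*K$. All conclusions of Proposition \ref{hardy} hold for
$\DD=T_\Lambda^{-1}$.
\end{corollary}

\begin{proof}
The operator $\Lambda$ is elliptic, symmetric and injective, so $P:=\Lambda^{-1}\in\Psi^1$.
Let $A$ be as in \eqref{A}, and $\DD_0:=T_A$. Since $Z_j\Pi=0$ and $\Pi Z_j^*=0$,
\[
 \Pi\Lambda\Pi A\Pi=\Pi\Lambda A\Pi+\Pi\Lambda[\Pi,A]\Pi
 =\Pi+\Pi\Big(\sum_j[\Lambda,Z_j^*]\,Q_j^*+\Lambda[\Pi,A]\Big)\Pi .
\]
The last term lies in $\cS^{-1}(A)=\cS^{-1}(A')$, so $T_\Lambda\DD_0-1\in\cS^{-1}(\DD_0)$.
By (B) and Lemma \ref{root}, $T_\Lambda^{-1}\in\cS^1(\DD_0)$, with domain $W^1_{hol}$.
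Multiplying, we get $\DD_0-T_\Lambda^{-1}\in\cS^0(\DD_0)$. Lemma \ref{S}(b) gives (i) and
(ii), and (iii) was deduced from (i).
\end{proof}

\subsection{The weighted Bergman spaces}

\begin{prop}\label{bergman}
Let $w$ be a weight, $\cA_B$ the algebra generated by the $\mathbf T_f$ on $A^2_w$ with
$f\in C^\infty(\OOm)$, and $\DD$ a selfadjoint elliptic GTO of order $1$. Then
$V_w:=KT_{\Lambda_w}^{-1/2}$ is a unitary from $H^2$ onto $A^2_w$, and
$(\cA_B,A^2_w,V_w\DD V_w^*)$ is a regular spectral triple of dimension $n$.
\end{prop}

\begin{proof}
Write $w=r^mg$, $d:=(m+1)/2$ and $G:=T_{\Lambda_w}\in\cS^{-2d}(\DD)$. By (B),
$\scalp{Gu}{u}=\|Ku\|^2_{A^2_w}\asymp\|u\|^2_{-d}$, so Lemma \ref{root} gives
$G^{-1/2}\in\cS^d(\DD)$. This operator extends to an isomorphism of $H^2$ onto
$W^{-d}_{hol}$, so $V_w$ is unitary. From
$\scalp{\mathbf T_fKu}{Kv}_{A^2_w}=\scalp{\Lambda_{fw}u}{v}$ we get
\[
 V_w^*\,\mathbf T_f\,V_w=G^{-1/2}\,T_{\Lambda_{fw}}\,G^{-1/2}
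 \in\cS^d\,\cS^{-2d}\,\cS^d\subset\cS^0(\DD).
\]
The dimension is given by Proposition \ref{hardy}(iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Berezin--Toeplitz quantization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{BT}

We take the setting of \cite[Section 6]{EFI}; see also \cite{E02}. Thus $\log(1/r)$ is
strictly plurisubharmonic, and $g:=r^{n+1}\det[\partial_j\dbar_k\log(1/r)]$. All we need
about $g$ is that it is smooth and positive on $\OOm$. Write $A^2_m:=A^2_{r^mg}$ and, for
$f\in C^\infty(\OOm)$,
\[
 \mathbf H:=\bigoplus_{m\ge0}A^2_m,\qquad
 \mathbf N:=\bigoplus_{m\ge0}(m+n+1),\qquad
 \TTo_f:=\bigoplus_{m\ge0}\mathbf T_f .
\]

The Dirac operator comes from the bounded smooth domain
$\wO:=\{(z,t)\in\Omega\times\C:|t|^2<r(z)\}$. It is strictly pseudoconvex, as one sees from
the local defining functions $\log|t|^2+\log(1/r)$ where $t\ne0$ and $|t|^2-r$ where $t=0$.
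On its boundary, write $t=\sqrt{r(z)}\,e^{i\theta}$ and use the density
$g(z)\,d\mu(z)\,d\theta/2\pi$. This density is smooth and positive even at $t=0$, being
$g/\pi$ times the quotient of Lebesgue measure by $d(|t|^2-r)$.

For $\phi$ holomorphic and smooth on $\OOm$, the norm of $\phi(z)t^m$ in $H^2(\partial\wO)$
is the norm of $\phi$ in $A^2_m$, and different values of $m$ give orthogonal functions. The
Fourier components in $\theta$ of a smooth element of $H^2(\partial\wO)$ have this form. By
Proposition \ref{key} and (B), smooth elements are dense in $H^2(\partial\wO)$ and in each
$A^2_m$. So $(\phi_m)\mapsto\sum_m\phi_m(z)t^m$ identifies $\mathbf H$ with
$H^2(\partial\wO)$.\footnote{In \cite{EFI} the exponent of $t$ is shifted by $n+1$. There is
no shift for a smooth density, since the constants belong to the Hardy space.}

Under this identification, $\TTo_f$ is the Toeplitz operator of the function
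$(z,t)\mapsto f(z)$. Let $L$ be the operator $T_\Lambda$ of the domain $\wO$. It commutes
with rotations in $t$, so $L=\bigoplus_mL_m$.

\begin{theorem}\label{main}
Let $\cA^\oplus$ be the algebra generated by the operators $\mathbf N^{-j}\,\TTo_f$, with
$j\in\N$ and $f\in C^\infty(\OOm)$, and let $\DD:=\bigoplus_mL_m^{-1}$. Then
$(\cA^\oplus,\mathbf H,\DD)$ is a regular spectral triple of dimension $n+1$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{inverse} to $\wO\subset\C^{n+1}$. It shows that $\DD$ is selfadjoint
with compact resolvent, that the dimension is $n+1$, and that $\TTo_f\in\cS^0(\DD)$. The
bounded operator $\mathbf N^{-1}$ commutes with $\DD$, so it lies in $\cS^0(\DD)$ too. Hence
$\cA^\oplus$ is a unital $*$-subalgebra of $\cS^0(\DD)$.
\end{proof}

\begin{remark}\label{formal}
We compare this with the wording of \cite[Theorem 6.2]{EFI}. Each element of $\cA^\oplus$
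has a unique expansion $\sum_j\mathbf N^{-j}\TTo_{f_j}$, asymptotic in the norm of the $m$-th
block as $m\to\infty$ \cite{E02}. Let $\kappa$ send it to the formal series $\sum_jh^jf_j$.
The star product $\star$ is defined so that $\kappa$ is multiplicative. The image of
$\kappa$ is the $\C[h]$-algebra $\cA_\star$ generated by $C^\infty(\OOm)$ under $\star$. Its
kernel consists of the elements whose blocks are $O(m^{-\infty})$.

In \cite{EFI} the theorem is stated for $\cA_\star$, acting by a representation $\pi$ with
$\pi(h^jf)=\mathbf N^{-j}\TTo_f$. Such a $\pi$ would be an isomorphism onto $\cA^\oplus$,
inverse to $\kappa$. So that statement amounts to Theorem \ref{main}, without regularity,
together with the claim that $\kappa$ is injective.

This claim fails already on the unit disc, with $r=1-|z|^2$ and $g=1$. Take nonzero smooth
$f_1,f_2\ge0$ with disjoint compact supports. For $z$ and $y$ in the respective supports,
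\[
 \frac{r(z)\,r(y)}{|1-z\bar y|^2}=1-\Big|\frac{z-y}{1-z\bar y}\Big|^2\le\rho<1 .
\]
The orthogonal projection $\boldsymbol\Pi_m$ onto $A^2_m$ has kernel
$\frac{m+1}{\pi}(1-z\bar y)^{-m-2}$. Hence the Hilbert--Schmidt norm of
$f_1\boldsymbol\Pi_mf_2$ is $O(m\rho^{m/2})$, and
$f_1\star f_2=\kappa(\TTo_{f_1}\TTo_{f_2})=0$. On the other hand each $\TTo_{f_i}$ is
injective, because $\int f_i\,|\phi|^2r^m\,d\mu>0$ for holomorphic $\phi\ne0$. So
$\TTo_{f_1}\TTo_{f_2}\ne0$, and $\pi$ does not exist. The spectral triple lives on
$\cA^\oplus$, and the star product algebra is its quotient by the elements of size
$O(m^{-\infty})$.
\end{remark}

%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Proposition \ref{kernel}}

We may assume that $-r$ is strictly plurisubharmonic in a neighbourhood of $\OOm$. All norms
below are taken in $L^2(\Omega,r\,d\mu)$. The sum $\sum_j|\phi_j(z)|^2$ is the supremum of
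$|\phi(z)|^2/\|\phi\|^2$ over $\phi\in A^2_r\setminus\{0\}$. It is comparable to $1$ on
compact subsets, so let $\delta:=r(z)$ be small.

Consider the polydisc centred at $z$ with radius $c\sqrt\delta$ in $n-1$ orthogonal
directions annihilated by $\partial r(z)$, and radius $c\delta$ in the remaining direction.
For $c$ small, $r\ge\delta/2$ on it. The mean value inequality gives
\begin{equation}\label{mean}
 |\phi(z)|^2\le C\,\delta^{-n-2}\,\|\phi\|^2
\end{equation}
for every function $\phi$ on $\Omega$ which is holomorphic on this polydisc. This is the
upper bound.

For the lower bound, let
$\Phi(y):=2\delta+2\sum_j\partial_jr(z)\,y_j+\sum_{j,k}\partial_j\partial_kr(z)\,y_jy_k$. By
Taylor's formula, there is $\varepsilon>0$, independent of $z$, such that
\[
 \Re\Phi(y)\ge\delta+r(z+y)+c\,|y|^2\qquad\text{for }|y|\le\varepsilon,\ z+y\in\OOm .
\]
On the part of this region where $|\Phi|\le\tau$, we have $r\le\tau$, $|y|^2\le C\tau$ and
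$|\sum_j\partial_jr(z)y_j|\le C\tau$. So that part has $r\,d\mu$-measure $O(\tau^{n+2})$,
and it is empty for $\tau<\delta$.

Fix a cutoff function $\chi$ supported in $\{|y|<\varepsilon\}$ and equal to $1$ near $0$,
and put $U(z+y):=\chi(y)\,\Phi(y)^{-n-2}$. Summing over $\tau=2^l\delta$ gives
$\|U\|^2\le C\delta^{-n-2}$, while $\dbar U$ is bounded uniformly in $z$. By \eqref{hor}
there is a holomorphic $\phi$ with $\|U-\phi\|\le C$, so $\|\phi\|^2\le C\delta^{-n-2}$.
Applying \eqref{mean} to $U-\phi$, we get
\[
 |\phi(z)|\ge(2\delta)^{-n-2}-C\,\delta^{-(n+2)/2}.
\]
Hence $|\phi(z)|^2/\|\phi\|^2\ge c\,\delta^{-n-2}$ for small $\delta$. \qed

\end{document}
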